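\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Exch}{Exch}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Qpm}{\mathscr{Q}^{\pm}}
\newcommand{\Xcl}{\mathscr{X}^{\mathrm{cl}}(Q)}

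\begin{document}

\title[Stability conditions and cluster varieties]{Stability conditions and cluster varieties from surfaces, without Borel summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the quiver with potential of a triangulated surface, Allegretti constructed a densely defined map from the space of stability conditions to the cluster variety which asymptotically matches cells with cluster tori. We give a short proof of his theorem, based on one estimate for a Wronskian along a trajectory. As an application, we recover his solutions of Bridgeland's Riemann-Hilbert problems and prove the growth condition that he conjectured for surfaces with boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a theorem of Allegretti~\cite{A21} linking two spaces attached to a triangulated surface. The first is a space of stability conditions, which contains a cell for each tagged triangulation. The second is a cluster variety, which contains an algebraic torus for each tagged triangulation. Following ideas of Gaiotto, Moore, and Neitzke~\cite{GMN}, Allegretti passes from one to the other by taking the monodromy of a differential equation. Our aim is to derive the properties of this map from an elementary estimate.

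\subsection{Stability conditions and the cluster variety}

Let $(\bS,\bM)$ be a marked bordered surface with set of punctures $\bP$. As in~\cite{A21,BS}, we assume it is \emph{amenable}. This excludes once-punctured closed surfaces, spheres with at most five punctures, unpunctured disks with at most four marked points, once-punctured disks with one, two, or four boundary marked points, the twice-punctured disk with two boundary marked points, and the annulus with one marked point on each boundary circle.

An ideal triangulation gives a quiver with potential $(Q,W)$ and a 3-Calabi-Yau category $\cD$. Let $\Stab_\Delta(\cD)$ be the distinguished component of its space of stability conditions. Let $\Aut_\Delta(\cD)$ be the group of reachable autoequivalences modulo negligible ones, and $\Sph_\Delta(\cD)$ the subgroup generated by spherical twists. We put
\[
\Sigma=\Stab_\Delta(\cD)/\Sph_\Delta(\cD),\qquad \cG=\Aut_\Delta(\cD)/\Sph_\Delta(\cD).
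\]
The cluster modular group $\cG$ acts on $\Sigma$ and on the cluster Poisson variety $\Xcl$. The group $\C$ also acts on $\Sigma$, with $z$ multiplying central charges by $e^{-i\pi z}$. A vertex $\cA$ of the heart exchange graph $\Exch_\Delta(\cD)$ determines a torus $\bT_\cA\subset\Xcl$ and a \emph{cell} in $\Sigma$, consisting of the stability conditions with heart $\cA$. The \emph{open cell} is the part where no simple object has real central charge.

The work of Bridgeland and Smith~\cite{BS} attaches to a point of $\Sigma$ a quadratic differential $\phi=\varphi(x)\,dx^2$ on a Riemann surface. We consider the equation
\begin{equation}\label{eq:ode}
y''=(\varphi+q)\,y,
\end{equation}
where $q$ describes the uniformizing projective structure on the complement of the poles. The main theorem of~\cite{A21} is the following.

\begin{theorem}\label{thm:main}
There is a dense open $\cG$-invariant set $\Sigma^*\subset\Sigma$ on which the Fock-Goncharov coordinates of the framed monodromy of~\eqref{eq:ode} define a continuous $\cG$-equivariant map
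\[
\widehat F:\Sigma^*\longrightarrow\Xcl.
\]
Let $\sigma\in\Sigma$ lie in the cell of $\cA$. If $|\Re z|<\frac12$ and $\Im z\gg0$, then $z\cdot\sigma\in\Sigma^*$ and $\widehat F(z\cdot\sigma)\in\bT_\cA$. For $\sigma$ in the open cell, the bound on $\Im z$ is independent of $\Re z$.
\end{theorem}

We take $\Sigma^*$ to be the whole locus where the framed monodromy lies in some Fock-Goncharov chart. It therefore contains the domain used in~\cite{A21}, and the two maps agree there.

\subsection{Trajectories and Wronskians}

The proof in~\cite{A21} rests on two substantial results about~\eqref{eq:ode}. To define $\widehat F$, it uses the moduli space of meromorphic projective structures and the theorems of Allegretti and Bridgeland~\cite{AB} that the monodromy is nondegenerate and that nondegenerate framed local systems lie in a chart. To locate $\widehat F(z\cdot\sigma)$, it uses the identification of Fock-Goncharov coordinates with Borel sums of Voros symbols~\cite{A19}. This requires the summability theorems and connection formulas of exact WKB analysis; see~\cite{IN,N}.

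We use neither result. Lying in the chart of a triangulation only means that the framings at the two ends of each edge are distinct. Along an edge which is a trajectory of $\phi$, the equation for $k^2\phi$ takes the form
\[
u''=(k^2+V)\,u,\qquad V\in L^1(\mathbb R),
\]
and the framings are the solutions decaying at $\pm\infty$. Their Wronskian is nonzero as soon as $\Re k>0$ and $|k|\geq2\|V\|_{L^1}$. This proves the statement about cells. The Wronskian is holomorphic in $k$, so its zeros are isolated, and this proves that $\Sigma^*$ is dense. Apart from classical facts, we quote only the descriptions of the two spaces given in Theorems~\ref{thm:FG} and~\ref{thm:BS}. Neither involves a differential equation.

The estimate is the classical one for Liouville-Green, or Jost, solutions \cite[Chapter~6]{O}. The idea of approximating solutions along the edges of a WKB triangulation is due to Gaiotto, Moore, and Neitzke \cite[Section~7]{GMN}. For cubic potentials, related direct analyses appear in Masoero's appendix to~\cite{BM} and in \cite[Appendix~C]{R}.

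\subsection{The Riemann-Hilbert problem}

Bridgeland~\cite{B} associated a Riemann-Hilbert problem to the Donaldson-Thomas invariants of a generic stability condition. It prescribes the jumps of a torus-valued function on $\C^*$, its asymptotics at zero, and its growth at infinity. Allegretti used $\widehat F$ to meet the first two conditions. He verified the third for closed $\bS$ and conjectured it in general.

\begin{theorem}\label{thm:RH}
For every amenable $(\bS,\bM)$ and generic $\sigma\in\Sigma$, the cluster coordinates of $\widehat F$ along the $\C$-orbit of $\sigma$ solve the Riemann-Hilbert problem of Section~\ref{sec:problem}, including the condition at infinity.
\end{theorem}

We prove both asymptotic conditions directly. For the jumps we quote the wall-crossing theorem of~\cite{A20}, as is done in~\cite{A21}, and we do not simplify that step. It plays no part in Theorem~\ref{thm:main}, whose proof ends with Section~\ref{sec:stab}.

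\section{Local systems and quadratic differentials}

In this section, we fix notation and collect standard material from~\cite{BS,FG,S}.

\subsection{Framed local systems}

The \emph{edges} of an ideal triangulation $T$ are its $n$ arcs and the boundary segments. A self-folded triangle has an inner edge, called \emph{self-folded}, and an \emph{encircling} edge. A \emph{signed triangulation} is a pair $(T,\epsilon)$ with $\epsilon\in\{\pm1\}^{\bP}$. We obtain \emph{tagged triangulations} by allowing the sign inside a self-folded triangle to change, while exchanging the labels of its two edges. The group $\MCG^\pm=\MCG(\bS,\bM)\ltimes\{\pm1\}^{\bP}$ acts on them.

A \emph{framed local system} consists of a homomorphism $\rho:\pi_1(\bS\setminus\bP)\to\PGL_2(\C)$ and an equivariant family of lines $\ell_c\subset\C^2$. Here $c$ runs over the lifts of marked points to the boundary of the universal cover. We call it \emph{$T$-generic} if the lines at the two ends of every lifted edge of $T$ are distinct.

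In that case, let $c_1,\dots,c_4$ be the vertices, counterclockwise, of the quadrilateral whose diagonal $c_1c_3$ lifts an arc $j$. Choose $v_i$ spanning $\ell_{c_i}$, write $[\ ,\ ]$ for the determinant, and put
\begin{equation}\label{eq:cross}
Y_j=\frac{[v_1,v_2]\,[v_3,v_4]}{[v_2,v_3]\,[v_1,v_4]}.
\end{equation}
Set $X_j=Y_jY_{j'}$ if $j$ is self-folded with encircling edge $j'$, and $X_j=Y_j$ otherwise. We write $X_T=(X_j)$. The rational map $X_{T,\epsilon}$ first replaces $\ell_c$ by the other eigenline of the local monodromy wherever $\epsilon=-1$, and then applies $X_T$.

\begin{theorem}[\cite{FG}; for the signs, {\cite[Section~9]{AB}}]\label{thm:FG}
The map $X_T$ identifies the conjugacy classes of $T$-generic framed local systems with $(\C^*)^n$, and representatives $(\rho,\ell)$ can be chosen to be regular functions of the coordinates. The birational map $X_{T,\epsilon}$ depends only on the tagged triangulation, and a flip changes it by the corresponding cluster mutation.
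\end{theorem}

Thus $\Xcl$ has one torus for each tagged triangulation, with transition maps $X_{T',\epsilon'}\circ X_{T,\epsilon}^{-1}$. By definition, the tori are glued along the largest open sets on which these maps are isomorphisms. The group $\MCG^\pm$ acts by relabeling tori and coordinates.

\subsection{Quadratic differentials}\label{sec:quad}

Let $\Qpm$ be the moduli space of signed marked differentials on $(\bS,\bM)$. A point is a meromorphic quadratic differential $\phi$ with simple zeros on a compact Riemann surface $S$, with a marking and a signing. The marking identifies $\bS$, up to isotopy, with the real blowup of $S$ at the poles of order $m\geq3$. Boundary marked points correspond to the $m-2$ asymptotic horizontal directions, and punctures to poles of order one or two. The signing chooses at each puncture $p$ a number $\mu_p$ with
\[
\varphi=\mu_p^2\,x^{-2}+O(x^{-1}).
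\]
We write $\epsilon\phi$ for the result of replacing each $\mu_p$ by $\epsilon(p)\mu_p$. An element $z\in\C$ multiplies $\phi$ by $k^2$ and $\mu_p$ by $k$, where $k=e^{-i\pi z}$, and moves the marking continuously. For $|\Re z|<\frac12$ we denote the result by $\phi_k$. Then $\Re k>0$, and $\Im z\gg0$ means $|k|\gg0$.

A \emph{flat coordinate} is a local function $w$ with $dw^2=\phi$, and a \emph{trajectory} is a maximal curve on which $\Im w$ is constant. It is \emph{generic} if both ends tend to poles of order at least two, and a \emph{saddle trajectory} if both tend to zeros or simple poles. We call $\phi$ \emph{saddle-free} if it has no saddle trajectory, and \emph{complete} if it has no simple pole. All but countably many rotations of $\phi$ are saddle-free.

A saddle-free differential with a pole of order at least two decomposes into horizontal strips and half planes \cite[Section~3]{BS}. Choose one generic trajectory in each. Those in half planes represent the boundary segments. Together they cut $\bS$ into triangles, each containing a zero, and monogons, each containing a simple pole.

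If $\phi$ is also complete, we get the \emph{WKB triangulation} $(T,\epsilon)$, signed so that $\epsilon(p)\Re\mu_p>0$. Let $\omega_j$, with $\Im\omega_j>0$, be the difference of the flat coordinates of the zeros on the two sides of the strip of $j$. The \emph{period} $Z_j$ is $2\omega_j+2\omega_{j'}$ if $j$ is self-folded with encircling edge $j'$, and $2\omega_j$ otherwise.

\section{Monodromy along trajectories}

In this section, we define the framing of~\eqref{eq:ode} and prove the basic estimate.

\subsection{The equation in a flat coordinate}

Let $S^*$ be the complement of the poles of $\phi$, and let $f$ be a local inverse of its universal covering map. In~\eqref{eq:ode} we take $q=-\frac12\{f,x\}$, where the braces denote the Schwarzian derivative. The equation is then independent of the coordinate if solutions are regarded as half-densities $y\,dx^{-1/2}$.

We use two classical facts. First, $q$ varies continuously with $S^*$~\cite{AhB}. Second, $q=-\frac14x^{-2}+O(x^{-1})$ at each pole of $\phi$. The only exception is $S^*=\C$, where $q$ is holomorphic and $\bP$ is empty.

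In a flat coordinate $w$ for $\phi$, the substitution $u=\varphi^{1/4}y$ turns the equation for $\phi_k$ into
\begin{equation}\label{eq:flat}
\frac{d^2u}{dw^2}=(k^2+V)\,u,\qquad V=\frac q\varphi+\frac{4\varphi\varphi''-5(\varphi')^2}{16\varphi^3}.
\end{equation}
At a pole of order $m$ we have $\varphi V=q+\frac{m(4-m)}{16}x^{-2}+O(x^{-1})$. Hence
\begin{equation}\label{eq:decay}
V=O(x^{m-2})\ \text{ if }m\geq3,\qquad V=O(x)\ \text{ if }m=2.
\end{equation}

\begin{lemma}\label{lem:volterra}
Let $\Re k>0$, and suppose that $I(w)=\int_0^\infty|V(w+s)|\,ds$ is finite on a horizontal line or right half line. There, \eqref{eq:flat} has a solution $u=e^{-kw}h$ with
\[
|h-1|\leq e^{I(w)/|k|}-1,\qquad |h'|\leq|k|\,\bigl(e^{I(w)/|k|}-1\bigr).
\]
Every solution tending to zero as $\Re w\to+\infty$ is a multiple of $u$.
\end{lemma}

\begin{proof}
We need $h''-2kh'=Vh$, which follows from
\[
h(w)=1+\int_0^\infty\frac{1-e^{-2ks}}{2k}\,(Vh)(w+s)\,ds.
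\]
The kernel has modulus at most $1/|k|$, so the $j$th term of the series obtained by iteration is bounded by $(I(w)/|k|)^j/j!$. This gives $h$ and the first bound. The second follows from $h'(w)=-\int_0^\infty e^{-2ks}(Vh)(w+s)\,ds$. Finally, the independent solution $u\int u^{-2}dw$ is asymptotic to $e^{kw}/2k$, which is unbounded.
\end{proof}

\subsection{The framing}\label{sec:framing}

We now define lines $\ell_c(\phi)$ in the space of solutions of~\eqref{eq:ode} on the universal cover of $S^*$.

Suppose first that $c$ lies over a puncture, and write $\mu=\mu_p$. The exponents are $\frac12\pm\mu$. If $2\mu$ is not a negative integer, let $\ell_c$ be spanned by the Frobenius solution $x^{1/2+\mu}(1+O(x))$. If the local monodromy is not scalar, let $\ell_c$ be its eigenline with eigenvalue $-e^{2\pi i\mu}$. Each rule is continuous on an open subset of $\Qpm$, and they agree where both apply. If neither applies, $\ell_c$ is undefined.

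If $\ell_c$ is defined for both $\mu$ and $-\mu$, then the local monodromy is not scalar. Indeed, scalar monodromy forces $2\mu$ to be an integer, and this integer is nonzero because equal exponents produce a logarithm.

Suppose next that $c$ lies over a boundary marked point, where $\varphi=x^{-m}(a_0+O(x))$. Put $\zeta=\frac{2\sqrt{a_0}}{m-2}\,x^{1-m/2}$, with the branch that is positive in the direction $c$. Then $\phi=(1+e(\zeta))^{-2}d\zeta^2$, where $e(\zeta)\to0$ as $\zeta\to\infty$ with $|\arg\zeta|<\pi$. Choose $L$ so that $|e|<\frac12$ for $|\zeta|\geq L/2$, and solve
\[
d\zeta/dw=1+e(\zeta),\qquad\zeta(L)=L.
\]
Along segments from $L$ in the half plane $H=\{\Re w\geq L\}$ we have $|\zeta-w|\leq|w-L|/2<|w|/2$. So the solution exists on all of $H$, and $\zeta/w\to1$ at infinity. Thus $w$ is a flat coordinate on a region containing a sector around the direction $c$, and hence containing the tail of every trajectory ending at $c$.

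By~\eqref{eq:decay}, $V=O(w^{-2})$ on $H$, so $I(w)=O(1/|w|)$. The series in Lemma~\ref{lem:volterra} therefore gives a solution $e^{-kw}h$, holomorphic in $w$ and $k$, with $h\to1$ as $w\to\infty$ in $H$. For $k=1$ this is the usual subdominant solution, and $\ell_c(\phi)$ is its span. All the bounds are locally uniform in families with $a_0\neq0$ and $q=O(x^{-2})$. So this solution is continuous, or holomorphic, in any parameters in which $\varphi$ and $q$ are.

Call $c$ \emph{attracting} if it lies over a boundary marked point or over a puncture with $\Re\mu_p>0$.

\begin{lemma}\label{lem:ends}
Let $c$ be attracting, and let $w$ be a flat coordinate near $c$ with $\Re w\to+\infty$ on the trajectories of $\phi$ ending at $c$. Then $V$ is integrable on their tails. For $\Re k>0$, the line $\ell_c(\phi_k)$ is defined and is spanned by a solution, holomorphic in $k$, with $u\sim e^{-kw}$ along all these trajectories.
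\end{lemma}

\begin{proof}
We may translate $w$. At a puncture, take $w=-\mu\log x+O(x)$. Since $\Re(1/\mu)>0$, the function $x$ decays exponentially along the trajectories, and by~\eqref{eq:decay} so does $V$. Both $k$ and $\mu$ have positive real part, so $k\mu$ is not a negative real number. Hence the Frobenius solution with exponent $\frac12+k\mu$ exists and is holomorphic in $k$. For this solution, $u$ is a constant multiple of $e^{-kw}(1+O(x))$.

At a boundary marked point, take the solution $e^{-kw}h$ on $H$. It decays along the ray $w=L+s/k$, $s>0$. This ray lies in $H$ and is the tail of a trajectory of $\phi_k$ ending at $c$. By the uniqueness in Lemma~\ref{lem:volterra}, applied to $\phi_k$, the solution spans $\ell_c(\phi_k)$.
\end{proof}

\subsection{The Wronskian estimate}

We write $[u,v]=uv'-u'v$.

\begin{proposition}\label{prop:wronskian}
Let $\alpha$ be a lifted generic trajectory with attracting ends $c_\pm$, reached as $\Re w\to\pm\infty$. Let $u_\pm\sim e^{\mp kw}$ be the solutions spanning $\ell_{c_\pm}(\phi_k)$, and put $\|V\|=\int_\alpha|V|\,|dw|$. Then for $\Re k>0$,
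\[
\left|\frac{[u_+,u_-]}{2k}-1\right|\leq\frac32\left(e^{\|V\|/|k|}-1\right).
\]
In particular, $\ell_{c_+}(\phi_k)\neq\ell_{c_-}(\phi_k)$ when $|k|\geq2\|V\|$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ends}, $\|V\|$ is finite and $u_\pm=e^{\mp kw}h_\pm$ are the solutions of Lemma~\ref{lem:volterra} for the coordinates $\pm w$. Their Wronskian is the constant
\[
2kh_+h_-+h_+h_-'-h_+'h_-.
\]
Let $\Re w\to-\infty$. Then $h_-\to1$ and $h_-'\to0$, and the bounds on $h_+$ and $h_+'$ give the inequality. The last claim holds because $\frac32(e^{1/2}-1)<1$.
\end{proof}

\section{Relating the moduli spaces}

We now pass from differentials to the cluster variety.

\subsection{The monodromy map}

Let $U_{T,\epsilon}\subset\Qpm$ be the set of $\phi$ for which all the lines $\ell_c(\epsilon\phi)$ are defined and make the monodromy of~\eqref{eq:ode} a $T$-generic framed local system. This set is open, and $X_T$ maps it continuously to the torus of $(T,\epsilon)$. Let $\mathscr Q^*$ be the union of the $U_{T,\epsilon}$.

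\begin{lemma}\label{lem:glue}
These maps glue to a continuous $\MCG^\pm$-equivariant map $F:\mathscr Q^*\to\Xcl$.
\end{lemma}

\begin{proof}
Let $\phi\in U_{T,\epsilon}\cap U_{T',\epsilon'}$. The transition map between the two tori has three steps. First we reconstruct a framed local system from its coordinates, which is regular by Theorem~\ref{thm:FG}.

Next we change the eigenline at the punctures where $\epsilon\neq\epsilon'$. Both lines are defined for $\phi$ there, so the local monodromy $M$ is not scalar. If $\lambda$ is its eigenvalue on the given line, the other line is the image of the rank one matrix $M-\lambda$. This step is therefore regular at our point.

Last we apply $X_{T'}$, which is regular since the result is $T'$-generic. So the transition map is regular at the first image of $\phi$ and sends it to the second. The same holds for its inverse, and the two images are therefore identified in $\Xcl$.

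Equivariance holds because~\eqref{eq:ode} does not depend on the marking or the signing, and the lines $\ell_c(\epsilon\phi)$ depend on the signs only through the products $\epsilon(p)\mu_p$.
\end{proof}

\subsection{Adapted triangulations}

\begin{definition}
We call $(T,\epsilon)$ \emph{adapted} to $\phi$ if every edge of $T$ that is not self-folded is represented by a generic trajectory whose ends are attracting for $\epsilon\phi$.
\end{definition}

\begin{proposition}\label{prop:chart}
If $(T,\epsilon)$ is adapted to $\phi$, then $\phi_k\in U_{T,\epsilon}$ for all $k$ outside a bounded discrete subset of the half plane $\Re k>0$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:wronskian} to $\epsilon\phi$ and one lift of each edge that is not self-folded. We get finitely many Wronskians, holomorphic in $k$ and nonzero for large $|k|$. Their zeros form a bounded discrete set. Take $k$ outside it.

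It remains to check the self-folded edges. Lift a self-folded triangle, let $c$ be the vertex over its inner puncture, and let $M$ be the monodromy around $c$. The opposite side lifts the encircling edge, so the lines $\ell$ and $M\ell$ at its ends are distinct. Hence $M$ is not scalar and $\ell_c$ is defined. Since $\ell$ and $M\ell$ are not eigenlines, both differ from $\ell_c$.
\end{proof}

\section{Stability conditions and the cluster variety}\label{sec:stab}

In this section, we translate Proposition~\ref{prop:chart} into a statement about stability conditions.

\subsection{Quadratic differentials and stability conditions}

We need the following results of Bridgeland and Smith \cite[Proposition~5.8, Theorems~9.8, 9.9, 11.2, and Section~10]{BS}.

\begin{theorem}\label{thm:BS}\leavevmode
\begin{enumerate}
\item There are compatible isomorphisms of $\cG$ with $\MCG^\pm$ and of $\Exch_\Delta(\cD)$ with the flip graph of tagged triangulations, written $\cA\mapsto\tau(\cA)$. Simple objects of $\cA$ correspond to arcs of $\tau(\cA)$, and $\bT_\cA$ is the torus of $\tau(\cA)$.
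\item There is a $\C$-equivariant isomorphism of complex orbifolds
\[
K:\Stab_\Delta(\cD)/\Aut_\Delta(\cD)\longrightarrow\Qpm/\MCG^\pm.
\]
\item Let $B_0\subset B_2\subset\Stab_\Delta(\cD)$ be the open sets where the differential is complete and has no saddle trajectory, respectively at most one. Then $B_0$ is dense, and every path with endpoints in $B_2$ can be deformed into $B_2$ with its endpoints fixed.
\item Each $\sigma\in B_0$ lies in the open cell of some $\cA$. The point $K(\sigma)$ is represented by the unique complete saddle-free $R(\sigma)\in\Qpm$ whose WKB triangulation represents $\tau(\cA)$ and whose periods are the central charges of the simple objects.
\item Across a wall of $B_2\setminus B_0$, either the heart is tilted at a simple object and the tagged WKB triangulation is flipped at the corresponding arc, or neither changes. Central charges and periods transform by the same rule.
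\end{enumerate}
\end{theorem}

We keep track of markings by a covering argument, as in \cite[Section~10.2]{A21}. We only need a map in one direction.

\begin{lemma}\label{lem:lift}
The map $R$ induces a continuous $\cG\times\C$-equivariant map $R:\Sigma\to\Qpm$.
\end{lemma}

\begin{proof}
By (2), the germs of holomorphic maps $\Stab_\Delta(\cD)\to\Qpm$ lifting $K$ form a covering space of $\Stab_\Delta(\cD)$. By (4), $R$ is a section over $B_0$. By (5), a local lift agreeing with $R$ on one side of a wall agrees with it on the other, so the section extends to $B_2$. By (3), it is fixed by the monodromy of every loop, so it extends everywhere.

The extension is $\Aut_\Delta(\cD)$-equivariant on $B_0$ by (1) and (4), hence everywhere, and so it descends to $\Sigma$. Finally, the maps $\sigma\mapsto(-z)\cdot R(z\cdot\sigma)$ form a continuous family of lifts of $K$, and so they all equal $R$.
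\end{proof}

When there are self-folded triangles, an open cell also contains differentials with simple poles. The next lemma includes these.

\begin{lemma}\label{lem:adapted}
Let $\sigma$ lie in the open cell of $\cA$, and let $(T,\epsilon)$ represent $\tau(\cA)$. If $\phi=R(\sigma)$ is saddle-free, then $(T,\epsilon)$ is adapted to $\phi$.
\end{lemma}

\begin{proof}
Approximate $\sigma$ by points of $B_0$ in the same cell, with differentials $\phi'$. Let $j$ be an arc that is not self-folded and ends at a puncture $p$. The strips of $\phi'$ entering $p$ have total height $2\pi|\Re\mu_p(\phi')|$, so
\[
4\pi\,\epsilon(p)\Re\mu_p(\phi')\geq\Im Z_j(\phi').
\]
The right side has a positive limit, so $\epsilon(p)\Re\mu_p(\phi)>0$. In particular $\phi$ has a pole of order at least two, even if $\bS$ is closed.

Now choose generic trajectories of $\phi$ as in Section~\ref{sec:quad}. They persist under small deformations: their compact parts avoid the critical points, and the flat coordinates containing their tails vary continuously by Section~\ref{sec:framing}. They thus deform to generic trajectories of $\phi'$, which represent edges of $T$. They cut $\bS$ into triangles and once-punctured monogons, so all remaining edges of $T$ are self-folded.
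\end{proof}

\subsection{A map from stability conditions to the cluster variety}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Sigma^*=R^{-1}(\mathscr Q^*)$ and $\widehat F=F\circ R$. By Lemmas~\ref{lem:glue} and~\ref{lem:lift}, the set $\Sigma^*$ is open and invariant, and $\widehat F$ is continuous and equivariant.

If $\sigma\in B_0$, then Proposition~\ref{prop:chart} gives values of $z$ arbitrarily close to $0$ with $z\cdot\sigma\in\Sigma^*$. Since $B_0$ is dense, so is $\Sigma^*$.

Let $\sigma$ lie in the cell of $\cA$. For small real $\delta>0$, the point $\delta\cdot\sigma$ lies in the open cell, and for all but countably many $\delta$ its differential is saddle-free. For such $\delta$, Lemma~\ref{lem:adapted} and Proposition~\ref{prop:chart} give a constant $C_\delta$ such that
\[
z\cdot\sigma\in\Sigma^*\quad\text{and}\quad\widehat F(z\cdot\sigma)\in\bT_\cA\qquad\text{whenever }|\Re z-\delta|<\tfrac12,\ \Im z>C_\delta.
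\]
Any given $\Re z\in(-\frac12,\frac12)$ is covered by taking $\delta$ small. If $\sigma$ is in the open cell, we may also take $\delta<0$, and two values of opposite signs cover the whole interval.
\end{proof}

\section{Solving the Riemann-Hilbert problem}

This last section applies the preceding results to prove Theorem~\ref{thm:RH}.

\subsection{Constructing the solution}\label{sec:problem}

Let $\Gamma$ be the Grothendieck group of $\cD$, with its Euler form. Let $\sigma$ have central charge $Z$ and be \emph{generic}, meaning that classes with $\mathbb R$-linearly dependent central charges are linearly dependent. Then $\phi=R(\sigma)$ is complete. Following~\cite{A20} and the usage in \cite[Section~8]{A21}, we call a ray $r=\mathbb R_{>0}e^{i\theta}$ \emph{non-active} if $e^{-2i\theta}\phi$ is saddle-free. Its WKB triangulation then gives a chart $X_r$ with values in $\operatorname{Hom}(\Gamma,\C^*)$. Let $\mathbb H_r$ be the open half plane centered on $r$.

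The twisted torus $\bT_-$ consists of the maps $g:\Gamma\to\C^*$ with $g(\beta+\gamma)=(-1)^{\langle\beta,\gamma\rangle}g(\beta)g(\gamma)$. For an acute sector $\Delta$, the Donaldson-Thomas invariants of $\sigma$ define a partial automorphism $\mathbf S(\Delta)$ of $\bT_-$ \cite[Proposition~4.1]{B}. Suppose that the boundary rays $r_-,r_+$ of $\Delta$, in clockwise order, are non-active. The theorem we quote is \cite[Theorem~1.2]{A20}: there is a distinguished $\xi\in\bT_-$, independent of $\Delta$, such that multiplication by $\xi$ identifies $\mathbf S(\Delta)$ with the birational map $X_{r_-}\circ X_{r_+}^{-1}$.

The problem asks for meromorphic maps $\cX_r:\mathbb H_r\to\bT_-$, one for each non-active ray, whose components $\cX_{r,\gamma}$ satisfy the following conditions.
\begin{enumerate}
\item[(RH1)] For small $t\in\mathbb H_{r_-}\cap\mathbb H_{r_+}$, the maps $\cX_{r_\pm}$ are holomorphic and $\cX_{r_-}(t)=\mathbf S(\Delta)(\cX_{r_+}(t))$.
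\item[(RH2)] $e^{Z(\gamma)/t}\,\cX_{r,\gamma}(t)\to\xi(\gamma)$ as $t\to0$ in $\mathbb H_r$.
\item[(RH3)] For some $d>0$, we have $|t|^{-d}<|\cX_{r,\gamma}(t)|<|t|^d$ for large $t\in\mathbb H_r$.
\end{enumerate}

As in~\cite{A21}, we set
\[
\cX_r(t)=\xi\cdot X_r\bigl(F(t^{-2}\phi)\bigr),
\]
moving the marking from $t=e^{i\theta}$ within $\mathbb H_r$. This is meromorphic by Lemma~\ref{lem:ends} and Proposition~\ref{prop:chart}. For small $t\in\mathbb H_{r_-}\cap\mathbb H_{r_+}$, the point $F(t^{-2}\phi)$ lies in both tori by Proposition~\ref{prop:chart}, so the quoted theorem gives (RH1).

For the other two conditions, we rotate $\phi$ and change its signing so that $r=\mathbb R_{>0}$ and every $c$ is attracting. Put $k=1/t$. Each $\cX_{r,\gamma}/\xi(\gamma)$ is a Laurent monomial in the cross ratios $Y_j$, so it suffices to study these.

\subsection{Asymptotic behavior at zero}

In view of the definitions of $X_j$ and $Z_j$, the following proves (RH2).

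\begin{proposition}
As $k\to\infty$ with $\Re k>0$, we have $Y_j=e^{-2k\omega_j}(1+O(1/k))$.
\end{proposition}

\begin{proof}
Lift the strip of $j$, and choose $w$ so that the zeros on its sides are at $0$ and $\omega_j$. In~\eqref{eq:cross}, let $c_1$ and $c_3$ be its left and right ends, with solutions $y_1\sim e^{kw}dw^{-1/2}$ and $y_3\sim e^{-kw}dw^{-1/2}$. The triangle $c_1c_2c_3$ contains the zero $w=0$.

Continue $w$ and $dw^{-1/2}$ around this zero, counterclockwise to the side $c_1c_2$ and clockwise to the side $c_2c_3$. Near $c_2$ the two branches differ by a full turn, and $w=x^{3/2}$ in a suitable coordinate at the zero. So the solution $y_2\sim e^{-kw}dw^{-1/2}$ in the first branch is asymptotic to $-i\,e^{kw}dw^{-1/2}$ in the second. Proposition~\ref{prop:wronskian}, applied to these two sides, gives
\[
\frac{[y_1,y_2]}{[y_2,y_3]}=\frac{-2k}{2ik}\,(1+O(1/k))=i+O(1/k).
\]
At the other zero, use the coordinate $\omega_j-w$. Up to a common factor, this replaces $y_1,y_3$ by $e^{k\omega_j}y_3,\,e^{-k\omega_j}y_1$. Hence $e^{2k\omega_j}[y_3,y_4]/[y_4,y_1]=i+O(1/k)$. Substituting both ratios in~\eqref{eq:cross} gives the result.
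\end{proof}

\subsection{Asymptotic behavior at infinity}

The next statement proves (RH3), and with it Theorem~\ref{thm:RH}. The rescaling in its proof is a local version of the homogeneity argument used for cubic potentials in~\cite{BM}.

\begin{proposition}
As $k\to0$ with $\Re k>0$, we have $Y_j\sim Ck^\alpha(\log k)^\beta$ for some $C\neq0$, $\alpha\in\mathbb Q$, and $\beta\in\mathbb Z$.
\end{proposition}

\begin{proof}
Choose $N\geq1$ divisible by $m-2$ for every pole order $m\geq3$. Put
\[
\kappa=k^{1/N},\qquad a=\kappa(\log\kappa)^2,\qquad b=1/\log\kappa,
\]
so that $\kappa=ab^2$. We claim that each $\ell_c(\phi_k)$ is spanned by a solution whose initial data at a fixed point are convergent power series in $a$ and $b$. The choice of point is irrelevant, since transport along a fixed path is entire in $k$.

Granting this, each determinant in~\eqref{eq:cross} is such a series, and it is nonzero by Proposition~\ref{prop:chart}. Write it as $a^l(P(b)+O(a))$ with $P\not\equiv0$. Since $a$ tends to zero faster than every power of $b$, it is asymptotic to a nonzero multiple of a monomial in $a$ and $b$. The proposition follows.

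At a puncture the claim holds because the Frobenius solution is holomorphic at $k=0$. At a pole of order $m\geq3$, put $s=k^{2/(m-2)}$, a positive integer power of $\kappa$, and substitute $x=s\tilde x$. The equation becomes
\[
\frac{d^2y}{d\tilde x^2}=\bigl(s^m\varphi(s\tilde x)+s^2q(s\tilde x)\bigr)\,y.
\]
Both terms are holomorphic in $s$ at $s=0$. The first has leading term $a_0\tilde x^{-m}$, and the second has at most a double pole. Section~\ref{sec:framing} gives a subdominant solution $y_s(\tilde x)$, holomorphic for $s$ near $0$, such that $y_s(x/s)$ spans $\ell_c(\phi_k)$.

Let $v(s)$ be the value of $(y,x\,dy/dx)$ for this solution at a fixed small $x_0$. In the variable $\log\tilde x$, this pair satisfies a linear system whose coefficients are uniformly bounded for $1\leq|\tilde x|\leq|x_0/s|$. By Gronwall's inequality, $v$ grows at most like a power of $1/|s|$ when $\arg s$ is bounded. Moreover
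\[
v(e^{2\pi i}s)=M(s)\,v(s),
\]
where $M(s)\in\mathrm{SL}_2(\C)$ is the clockwise monodromy around $x=0$. It is holomorphic in $s$. The matrix $M(0)$ is the monodromy of $y''=qy$ and so is unipotent up to sign. Thus $M(s)=\pm e^{2\pi iA(s)}$ with $A$ holomorphic and traceless and $A(0)$ nilpotent.

The vector $s^{-A(s)}v(s)$, multiplied by $s^{1/2}$ if the sign is negative, is single-valued and of polynomial growth. It is therefore meromorphic at $0$, and $\ell_c(\phi_k)$ is spanned by $s^{A(s)}g(s)$ with $g$ holomorphic. Now $A^2$ is a scalar $D(s)$ with $D(0)=0$, and
\[
s^{A(s)}=\sum_{l\geq0}\bigl(D(s)(\log s)^2\bigr)^l\left(\frac1{(2l)!}+\frac{A(s)\log s}{(2l+1)!}\right).
\]
Here $D(s)(\log s)^2$ is $a$ times a holomorphic function of $\kappa$, and $b\log s$ is constant. So $b\,s^{A(s)}g(s)$ is a convergent power series in $a$ and $b$, as claimed.
\end{proof}

\end{document}
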